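\documentclass{amsart}
\usepackage{amssymb,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\dn}{dn}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\B}{\mathcal{B}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Smooth compactness of elasticae without energy bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that in Euclidean space, and more generally in constant curvature, every uniform limit of elasticae is an elastica, and the convergence is smooth unless the limit is a helix. No bound on energy or length is assumed. On all other Riemannian manifolds the class of elasticae is not closed, but on complete ones a length bound alone restores smooth compactness away from geodesics. We also show that an elastica of maximal curvature $k$ in $\R^n$ lies within distance $4/k$ of a helix, and that the constant $4$ is optimal.
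\end{abstract}

\maketitle

\section{Introduction}

The equation of an elastica contains a multiplier that is not known in advance, so it is not obvious that weak convergence of solutions should imply smooth convergence. Miura \cite{Miura24} proved that it does for curves in $\R^n$ with controlled energy and length, unless the limit is a straight segment.

In this paper we remove these assumptions, and we determine on which Riemannian manifolds this is possible. The energy bound is never needed. If the length bound is dropped as well, helices appear as new exceptional limits, and in constant curvature there are no others.

\subsection{Smooth compactness}

Let $M$ be a smooth connected Riemannian manifold of dimension $n\geq2$, and let $I=[0,1]$. For an immersed curve $\gamma:I\to M$ we denote the arclength by $s$, the unit tangent by $T$, and the Levi-Civita derivative by $\nabla_s$. We set $\kappa:=\nabla_sT$ and $k:=|\kappa|$. An \emph{elastica} is a critical point of the bending energy $\B[\gamma]:=\int k^2ds$ at fixed length $\L[\gamma]$. Equivalently \cite{LS84JDG}, it is a smooth solution of
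\begin{equation}\label{eq:EL}
2\nabla_s^2\kappa+\nabla_s\big((3k^2-\lambda)T\big)+2R(\kappa,T)T=0
\end{equation}
for some multiplier $\lambda\in\R$. Our sign convention is that $R(\kappa,T)T=G\kappa$ in constant curvature $G$. We write $\bar\gamma$ for the constant-speed reparametrization of a rectifiable curve $\gamma$. As limits we also allow constant curves, which we count as geodesics and as elasticae.

Miura's theorem \cite[Theorem 1.1]{Miura24} concerns elasticae $\gamma_j$ in $\R^n$ with
\begin{equation}\label{eq:A}\tag{A}
\B[\gamma_j]\leq C,\qquad C^{-1}\leq\L[\gamma_j]\leq C.
\end{equation}
It states that, after translations, a subsequence of $\{\bar\gamma_j\}$ converges to an elastica weakly in $W^{2,2}$ and in $C^1$. The convergence is smooth, that is, in $C^l$ for all $l$, if the limit is not a segment.

We say that $\gamma_j$ converges to a continuous curve $\gamma$ \emph{in the Fr\'echet sense} if $\gamma_j\circ\phi_j\to\gamma$ uniformly for some increasing homeomorphisms $\phi_j$ of $I$. If one Fr\'echet limit of a sequence is rectifiable, then all are, and they have the same constant-speed reparametrization. A \emph{helix} is a constant-speed curve that either is a geodesic or solves
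\[
\nabla_sT=kN,\qquad \nabla_sN=-kT+\tau B,\qquad\nabla_sB=-\tau N
\]
with orthonormal $T,N,B$ and constants $k>0$ and $\tau$. If $n=2$, we take $\tau=0$ and omit $B$. In constant curvature $G$, helices are elasticae with $\lambda=k^2-2\tau^2+2G$.

Our main result uses no part of \eqref{eq:A}.

\begin{theorem}\label{thm:main}
Let $M=\R^n$, or more generally let $M$ have constant sectional curvature $G$. Let $\{\gamma_j\}$ be any sequence of elasticae converging in the Fr\'echet sense to a continuous curve $\gamma:I\to M$. Then $\gamma$ is rectifiable and $\bar\gamma$ is an elastica.

Moreover, $\bar\gamma_j\to\bar\gamma$ smoothly unless $\bar\gamma$ is a helix. If $(n,G)=(2,0)$, then $\bar\gamma_j\to\bar\gamma$ smoothly unless $\bar\gamma$ is a geodesic.
\end{theorem}

An upper bound on the length rules out the nongeodesic helices, and it allows an arbitrary metric.

\begin{theorem}\label{thm:length}
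Let $M$ be complete, and let $\{\gamma_j\}$ be elasticae such that $\{\gamma_j(0)\}$ and $\{\L[\gamma_j]\}$ are bounded. Then a subsequence of $\{\bar\gamma_j\}$ converges uniformly to a constant-speed elastica. The convergence is smooth unless this limit is a geodesic.
\end{theorem}

\begin{remark}
Theorem \ref{thm:length} contains Miura's theorem, since under \eqref{eq:A} the convergence in $C^1$ and weakly in $W^{2,2}$ follows from Sobolev compactness. Without an energy bound, length may be lost in the limit when the limit is a geodesic.
\end{remark}

The exceptional classes in both theorems are exact, and the curvature assumption in Theorem \ref{thm:main} is necessary.

\begin{theorem}\label{thm:counter}
\leavevmode
\begin{enumerate}
\item[(i)] If $M$ is complete, then every nonconstant geodesic is a uniform limit of constant-speed elasticae of the same length that do not converge in $C^2$.
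\item[(ii)] If $M$ has constant curvature $G$ and $(n,G)\neq(2,0)$, then every nongeodesic helix is a Fr\'echet limit of elasticae whose lengths and curvatures tend to infinity.
\item[(iii)] If $M$ does not have constant curvature, then some Fr\'echet limit of elasticae is not a reparametrized elastica.
\end{enumerate}
\end{theorem}

Thus \emph{the class of elasticae in $M$ is closed under Fr\'echet convergence if and only if $M$ has constant sectional curvature}. We do not classify all the limits that occur in case (iii).

Other compactness results for the bending energy, such as the Palais--Smale theory of Langer and Singer \cite{LS87} and the convergence of elastic flows in manifolds \cite{Pozzetta}, work at bounded energy. Limits with diverging bending energy were studied for planar minimizers in \cite{Miura20}, and for planar curves of nearly minimal length-penalized energy in \cite{BLNS}. Here the curves are arbitrary critical points.

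The proofs treat three regimes. The division into the first two follows Miura's dichotomy between bounded and unbounded multipliers.
\begin{itemize}
\item If the length and a natural scale $\Lambda$ of the equation stay bounded, the convergence is smooth (Proposition \ref{prop:bounded}).
\item If the length stays bounded and $\Lambda\to\infty$, the limit is a geodesic (Proposition \ref{prop:geodesic}). The tangent moves like a fast spherical pendulum, as in Kirchhoff's classical analogy, and we average this motion. No explicit solutions are used.
\item If the length diverges and $M$ has constant curvature, the limit is a helix (Proposition \ref{prop:helix}). Here each curve is invariant under an isometry with a tiny step.
\end{itemize}
The examples in (ii) and (iii) are tight coils whose centers drift slowly. We find the drift by the averaging method \cite{AKN}, as for charged particles in strong magnetic fields. The resulting system \eqref{eq:drift} resembles the Mathisson--Papapetrou equations of a spinning particle \cite{Pap}.

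\subsection{A priori estimates for boundary value problems}

In Euclidean space our results have a quantitative form. For an arclength parametrized curve $\gamma:[0,L]\to\R^n$, let
\[
d_H:=\inf_{h\text{ helix}}\|\gamma-h\|_{L^\infty(0,L)},\qquad d_S:=\inf_{h\text{ affine}}\|\gamma-h\|_{L^\infty(0,L)},
\]
where $h:[0,L]\to\R^n$ may have any constant speed.

\begin{theorem}\label{thm:estimate}
Let $\gamma:[0,L]\to\R^n$ be a non-straight arclength parametrized elastica with multiplier $\lambda$. Set $d:=d_S$ if $n=2$, and $d:=\max\{d_H,d_S^2/(18L)\}$ if $n\geq3$. Then
\[
\|\kappa\|_\infty\leq\frac4d,\qquad|\lambda|\leq\frac{16}{d^2},\qquad\|\partial_s^l\kappa\|_\infty\leq\frac{C_l}{d^{l+1}}\quad(l\geq1),
\]
where $C_l$ depends only on $l$. The constant $4$ is optimal for every $n\geq2$. For $n\geq3$, no estimate $L\|\kappa\|_\infty\leq C(L/d_S)^\theta$ holds with $\theta<2$.
\end{theorem}

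\begin{corollary}\label{cor:chord}
Every non-straight elastica $\gamma:I\to\R^n$ satisfies
\[
\max_{x\in I}|\bar\gamma(x)-(1-x)\gamma(0)-x\gamma(1)|\leq
\begin{cases}8\,(\L[\gamma]/\B[\gamma])^{1/2},&n=2,\\ 17\,(\L[\gamma]^3/\B[\gamma])^{1/4},&n\geq3.\end{cases}
\]
\end{corollary}

Hence, in a clamped problem with fixed length, all solutions of large energy are uniformly close to the chord. By Theorem \ref{thm:length}, the solutions at distance at least $\delta>0$ from the chord form a smoothly compact set, whether or not they minimize the energy.

Section \ref{sec:compactness} contains the proofs of Theorems \ref{thm:main}, \ref{thm:length} and \ref{thm:counter}. Section \ref{sec:estimates} contains those of Theorem \ref{thm:estimate} and Corollary \ref{cor:chord}.

\section{Compactness}\label{sec:compactness}

We first write \eqref{eq:EL} as a first-order system. Parametrize $\gamma$ by arclength and choose a parallel orthonormal frame $u(s)$ along it. We regard vectors along $\gamma$ as elements of $\R^n$ through $u$, and denote $d/ds$ by a prime. For $X\in\R^n$, let $H_X$ be the standard horizontal vector field on the orthonormal frame bundle $O(M)$. With $P:=\kappa'+\frac12(3k^2-\lambda)T$, equation \eqref{eq:EL} becomes
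\begin{equation}\label{eq:system}
u'=H_T(u),\quad T'=\kappa,\quad\kappa'=P-(k^2+\ip PT)T,\quad P'=-R(\kappa,T)T,
\end{equation}
together with
\begin{equation}\label{eq:energy}
k^2=\lambda+2\ip PT.
\end{equation}
Conversely, \eqref{eq:system} preserves the constraints $|T|=1$, $\kappa\perp T$ and the quantity $k^2-2\ip PT$. So any initial data satisfying these constraints define an elastica, with $\lambda$ given by \eqref{eq:energy}. On compact subsets of $M$ we have $|P'|\leq C(|\lambda|+2|P|)^{1/2}$. Hence on a complete manifold all elasticae extend to $s\in\R$.

\subsection{Bounded length}

In this subsection $M$ is complete, and $\gamma_j:[0,L_0]\to M$ are arclength parametrized elasticae whose initial frames converge, $u_j(0)\to u_0$. The curves lie in a fixed compact set. Define $\Lambda_j\geq0$ by
\[
\Lambda_j^2:=|\lambda_j|+2\max_{[0,L_0]}|P_j|.
\]
By \eqref{eq:energy} and \eqref{eq:system},
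\begin{equation}\label{eq:scale}
k_j\leq\Lambda_j,\qquad|P_j'|\leq C\Lambda_j.
\end{equation}

\begin{proposition}\label{prop:bounded}
If $\{\Lambda_j\}$ is bounded, then a subsequence of $\{\gamma_j\}$ converges smoothly to an elastica.
\end{proposition}

\begin{proof}
The initial data for \eqref{eq:system} are bounded, and solutions depend smoothly on their initial data.
\end{proof}

For the other case we need the fact that the mean position of a spherical pendulum depends only on its first integrals.

\begin{lemma}\label{lem:pendulum}
Let $p\in\R^n$, $\mu\in\R$ and $\Xi\in\bigwedge^3\R^n$, with $(p,\mu)\neq(0,0)$. Consider the flow of
\begin{equation}\label{eq:pendulum}
\dot T=V,\qquad\dot V=p-(|V|^2+\ip pT)T
\end{equation}
on the invariant set where $|T|=1$, $V\perp T$, $|V|^2=\mu+2\ip pT$ and $T\wedge V\wedge p=\Xi$. Then $\int T\,d\nu$ is the same for all invariant probability measures $\nu$ on this set.
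\end{lemma}

\begin{proof}
If $p=0$, then $\dot V=-\mu T$ with $\mu\neq0$, so $\int T\,d\nu=0$.

Let $p\neq0$. The derivative of $T\wedge V$ is $T\wedge p$, so $\int T\,d\nu$ is parallel to $p$. It remains to determine the mean of $z:=\ip pT$. This function takes values in $[z_*,|p|]$, where $z_*:=\max\{-|p|,-\mu/2\}$. The Gram determinant of $T,V,p$ and equation \eqref{eq:pendulum} give
\[
\dot z^2=f(z):=(\mu+2z)(|p|^2-z^2)-|\Xi|^2,\qquad\ddot z=\tfrac12f'(z).
\]
We may assume $z_*<|p|$. Then $f+|\Xi|^2$ is positive and strictly log-concave on $(z_*,|p|)$, and vanishes at both ends. Hence $\{f\geq0\}\cap[z_*,|p|]$ is either a point or an interval with $f>0$ in its interior. In the latter case both endpoints are simple zeros of $f$, except that the left one is a double zero when $\Xi=0$ and $\mu=2|p|$.

Therefore the set $\{\dot z^2=f(z),\ z_*\leq z\leq|p|\}$ in the phase plane is an equilibrium, a periodic orbit, or an equilibrium with one homoclinic orbit. Each of these carries exactly one invariant probability measure, which must be the image of $\nu$.
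\end{proof}

\begin{proposition}\label{prop:geodesic}
If $\Lambda_j\to\infty$, then a subsequence of $\{\gamma_j\}$ converges uniformly to a geodesic of constant speed in $[0,1]$.
\end{proposition}

\begin{proof}
Set $V_j:=\kappa_j/\Lambda_j$, $p_j:=P_j/\Lambda_j^2$ and $\Xi_j:=T_j\wedge V_j\wedge p_j$. These functions are bounded, and by \eqref{eq:system} and \eqref{eq:scale},
\[
|p_j'|\leq C/\Lambda_j,\qquad|\Xi_j'|=|T_j\wedge V_j\wedge p_j'|\leq C/\Lambda_j.
\]
Along a subsequence, $p_j$ and $\Xi_j$ thus converge uniformly to constants $p$ and $\Xi$, and $\lambda_j/\Lambda_j^2\to\mu$. We have $|\mu|+2|p|=1$.

Fix $s\in(0,L_0]$. Let $\nu_j$ be the image under $(T_j,V_j)$ of the normalized Lebesgue measure on $[0,s]$, and let $\nu$ be any weak limit point of $\{\nu_j\}$. Then $\nu$ is supported in the set of Lemma \ref{lem:pendulum}. If $\mathcal X$ denotes the vector field \eqref{eq:pendulum}, then for every smooth $\phi$,
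\[
\int\mathcal X\phi\,d\nu_j=\frac1{s\Lambda_j}\big[\phi(T_j,V_j)\big]_0^s+o(1)\to0.
\]
So $\nu$ is invariant, and by Lemma \ref{lem:pendulum} the vector $v:=\int T\,d\nu$ depends neither on $\nu$ nor on $s$. Since $|T_j|=1$, it follows that $|v|\leq1$ and
\begin{equation}\label{eq:weak}
\int_0^s(T_j-v)\,ds'\to0\quad\text{uniformly in }s\in[0,L_0].
\end{equation}

Let $u$ solve $u'=H_v(u)$ with $u(0)=u_0$. It projects to a geodesic of speed $|v|$. After embedding $O(M)$ in a Euclidean space, we can write
\[
u_j(s)-u(s)=u_j(0)-u_0+\int_0^s\big(H_{T_j}(u_j)-H_{T_j}(u)\big)\,ds'+\int_0^sH_{T_j-v}(u)\,ds'.
\]
As $H_X$ is linear in $X$, integration by parts and \eqref{eq:weak} show that the last term tends to zero uniformly. Gr\"onwall's inequality now gives $u_j\to u$ uniformly.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:length}]
Extend the arclength parametrizations to $[0,L_0]$, where $L_0:=\sup_j\L[\gamma_j]$. Pass to a subsequence along which the initial frames and the lengths converge, and $\Lambda_j$ either is bounded or tends to infinity. Then apply Proposition \ref{prop:bounded} or \ref{prop:geodesic}, and substitute $s=\L[\gamma_j]x$.
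\end{proof}

\subsection{Unbounded length}

We use the description of Euclidean elasticae due to Langer and Singer \cite{LS84JLMS}, in the form given in \cite[Corollary 2.5 and Theorem 2.12]{Survey}. Every elastica in $\R^n$ lies in an affine subspace of dimension at most three. If it is not straight, then there are $\alpha>0$ and $0\leq m\leq w\leq1$ with $w>0$ such that, after a shift of $s$,
\begin{equation}\label{eq:explicit}
\begin{gathered}
k^2=4\alpha^2\big(w-m\sn^2(\alpha s,m)\big),\qquad\lambda=2\alpha^2(3w-m-1),\\
c:=\det(T,\kappa,\kappa')=k^2\tau\ \text{ is constant},\qquad c^2=16\alpha^6w(1-w)(w-m).
\end{gathered}
\end{equation}
Here $\tau$ is the torsion, $\sn,\cn,\dn$ are the Jacobi functions of parameter $m$, and $K=K(m)\in[\pi/2,\infty]$ is their quarter period.

Let $M^n_G$ be the complete simply connected space of constant curvature $G$. In a parallel frame, \eqref{eq:EL} on $M_G^n$ is the Euclidean equation with multiplier $\lambda-2G$. Hence every elastica in $M_G^n$ lies in a totally geodesic subspace of dimension at most three, and $k$ and $\tau$ are given by \eqref{eq:explicit} unless the curve is a geodesic. Put $\ell:=2K/\alpha$. Since $k\leq2\alpha\dn(\alpha s)$,
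\begin{equation}\label{eq:total}
\text{every subarc of length at most $\ell$ has total curvature }\int k\,ds\leq2\pi.
\end{equation}

\begin{lemma}\label{lem:length}
Let $\{\gamma_j\}$ be immersed curves in $M_G^n$ that converge in the Fr\'echet sense. Suppose that, for some $\ell_0>0$ independent of $j$, all subarcs of length $\ell_0$ have total curvature at most $2\pi$. Then the lengths of $\gamma_j$ are bounded.
\end{lemma}

\begin{proof}
Using normal coordinates, choose $\eta>0$ such that any arc of length and total curvature at most $\eta$ has diameter at least half its length. Fix an integer $q\geq\max\{\ell_0,2\pi\}/\eta$. If a subarc of length $\ell_0$ is cut into $q$ equal pieces, one piece has total curvature at most $\eta$. So the subarc has diameter at least $\ell_0/(2q)$. After reparametrization the sequence is equicontinuous, so only a bounded number of such subarcs can be disjoint.
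\end{proof}

\begin{proposition}\label{prop:helix}
Let $\{\gamma_j\}$ be elasticae in $M_G^n$ that converge to $\gamma$ in the Fr\'echet sense, with $L_j:=\L[\gamma_j]\to\infty$. Then $\gamma$ is rectifiable and $\bar\gamma$ is a helix. If $(n,G)=(2,0)$, then $\bar\gamma$ is a geodesic.
\end{proposition}

\begin{proof}
We pass to subsequences freely. By Lemma \ref{lem:length} and \eqref{eq:total}, $\gamma_j$ is not a geodesic for large $j$, and $\ell_j\to0$. Parametrize $\gamma_j$ by arclength and extend it to $\R$. After applying a convergent sequence of isometries, all curves start at one point $o$ and lie in one copy of $M_G^3$. If $n=2$, we use the inclusion $M_G^2\subset M_G^3$.

If $c_j\neq0$, then $k_j$ and $\tau_j$ are $\ell_j$-periodic. If $c_j=0$, then $\gamma_j$ lies in a totally geodesic surface, and its signed curvature is a multiple of $\dn$ or $\cn$ and hence $2\ell_j$-periodic. In both cases the Frenet equations give an orientation-preserving isometry $\Phi_j$ of $M_G^3$ with
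\[
\gamma_j(s+2\ell_j)=\Phi_j\gamma_j(s)\qquad(s\in\R).
\]
In particular $\Phi_jo\to o$, so we may assume $\Phi_j\to\Phi$, where $\Phi o=o$.

We claim that there are helices $h_j:\R\to M_G^3$ of bounded curvature and torsion such that
\begin{equation}\label{eq:close}
\sup_{s\in\R}\operatorname{dist}(\gamma_j(s),h_j(s))\to0.
\end{equation}
If $\Phi_j=\Id$, we take $h_j\equiv o$. Otherwise, realize $M_G^3$ in $\R^4$ as a sphere, an affine hyperplane or a sheet of a hyperboloid, so that isometries are matrices. We may assume that
\[
X_j:=\frac{\Phi_j-\Id}{\|\Phi_j-\Id\|}\to X\neq0.
\]

\emph{Case 1: $Xo\neq0$.} Then $\|\Phi_j-\Id\|=|\Phi_jo-o|/|X_jo|\to0$. So $\log\Phi_j$ is a Killing field, and $\log\Phi_j/\|\Phi_j-\Id\|\to X$. Define
\[
h_j(s):=\exp\Big(\frac s{2\ell_j}\log\Phi_j\Big)o.
\]
These orbits are helices, and their arclength parametrizations converge locally smoothly to that of the orbit of $X$ through $o$. The curves $h_j$ and $\gamma_j$ agree on $2\ell_j\mathbf Z$, and their lengths between consecutive points of this set tend to zero. This gives \eqref{eq:close}.

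\emph{Case 2: $Xo=0$.} If $\Phi\neq\Id$, then $X$ is a multiple of $\Phi-\Id$, and $\Phi$ is a rotation about a geodesic through $o$. If $\Phi=\Id$, then $X$ is an infinitesimal rotation about such a geodesic. In either case $\ker X$ is the plane in $\R^4$ spanned by this geodesic, and the other two eigenvalues of $X$ are nonzero.

The spectral subspace of $X_j$ for its two eigenvalues near zero is therefore a real $\Phi_j$-invariant plane converging to $\ker X$. It meets $M_G^3$ in a $\Phi_j$-invariant geodesic, which contains a point $o_j$ with $o_j\to o$. Since $\Phi$ is the identity on $\ker X$, the map $\Phi_j$ translates this geodesic by an amount tending to zero. Let $h_j$ traverse it at the corresponding constant speed, so that $h_j(2i\ell_j)=\Phi_j^io_j$ for $i\in\mathbf Z$. Then \eqref{eq:close} follows from $\operatorname{dist}(\Phi_j^io,\Phi_j^io_j)=\operatorname{dist}(o,o_j)\to0$.

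By \eqref{eq:close}, the arcs $h_j|_{[0,L_j]}$ converge to $\gamma$ in the Fr\'echet sense. Their lengths are bounded by Lemma \ref{lem:length}. So a subsequence, parametrized on $I$, converges smoothly to a helix, and this helix is $\bar\gamma$.

Finally, in $\R^2$ the vector $P_j$ is constant and is preserved by $\Phi_j$. If $P_j\neq0$, then $\Phi_j$ is a translation. If $P_j=0$, then $\gamma_j$ is a circle of circumference $\ell_j$, and $\Phi_j=\Id$. In both cases \eqref{eq:close} holds with affine $h_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Lift the curves to the universal cover and compose with the developing map, which is a local isometry into $M_G^n$. This reduces the theorem to $M=M_G^n$. Every subsequence has a further subsequence to which Theorem \ref{thm:length} or Proposition \ref{prop:helix} applies. Hence $\gamma$ is rectifiable and $\bar\gamma$ is an elastica. If $\bar\gamma$ is not in the stated exceptional class, then the further subsequence has bounded length and converges smoothly to $\bar\gamma$. It follows that the whole sequence converges smoothly.
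\end{proof}

\subsection{Counterexamples}

We identify a bivector $X\wedge Y$ with the skew map $Z\mapsto\ip XZY-\ip YZX$, and define the linear map $\mathcal R$ by $\mathcal R(X\wedge Y):=R(Y,X)$. For an oriented plane $S=X\wedge Y$, where $X,Y$ are orthonormal, and for a vector $Q$, define $W$, $D$ and $v$ by
\[
W:=\mathcal R(S),\qquad\ip DZ:=\ip{(\nabla_ZR)(X,Y)Y}X,\qquad v:=Q+\tfrac32S^2Q=Q^\perp-\tfrac12Q^\parallel.
\]
Here $\parallel$ and $\perp$ refer to the plane $S$. We consider the following system for a curve $x(t)$, with a vector $Q(t)$ and an oriented plane $S(t)$ along it:
\begin{equation}\label{eq:drift}
\dot x=v,\qquad\nabla_tQ=-Wv+\tfrac12D,\qquad\nabla_tS=v\wedge Q+[W,S].
\end{equation}
Both $v\wedge Q=\frac32Q^\perp\wedge Q^\parallel$ and $[W,S]$ are tangent to the Grassmannian of oriented planes, so the initial value problem is locally solvable.

\begin{proposition}\label{prop:drift}
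For every solution of \eqref{eq:drift} on $[0,t_0]$, there are arclength parametrized elasticae $\gamma_\eps:[0,t_0/\eps]\to M$ such that $\gamma_\eps(t/\eps)\to x(t)$ and $\eps k_\eps\to1$ uniformly as $\eps\to0$.
\end{proposition}

\begin{proof}
On $O(M)\times\R^n\times\mathfrak{so}(n)$, with points $y=(u,Q,S)$, define the vector fields
\begin{align*}
F_X&:=\big(H_X(u),\,-\mathcal R(S)X,\,X\wedge Q\big)\qquad(X\in\R^n),\\
\bar F&:=F_{Q+\frac32S^2Q}+\frac12\sum_{i<j}\ip{Se_i}{e_j}[F_{e_i},F_{e_j}],
\end{align*}
where curvature is expressed in the frame $u$.

\emph{Step 1: integral curves of $\bar F$.} At a point where $S=X\wedge Y$ with $X,Y$ orthonormal, the sum equals $[F_X,F_Y]$. By the structure equations, its frame component is the vertical vector $-uR(X,Y)=uW$. Its $Q$-component is
\[
-(\nabla_XR)(Y,X)Y+(\nabla_YR)(Y,X)X-R(Q,X)Y+R(Q,Y)X=D-WQ,
\]
by the two Bianchi identities. Its $S$-component is $WX\wedge Y+X\wedge WY=[W,S]$.

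Along the given solution, choose a frame that turns with angular velocity $\frac12W$ relative to a parallel one. In this frame $\nabla_tQ=\dot Q+\frac12WQ$ and $\nabla_tS=\dot S+\frac12[W,S]$. So \eqref{eq:drift} says that the resulting curve $\bar y(t)$ is an integral curve of $\bar F$. We may write $\bar y(0)=(u_0,Q_0,e_1\wedge e_2)$.

\emph{Step 2: averaging.} Let $\gamma_\eps$ solve \eqref{eq:system} with initial data
\[
(u,T,\kappa,P)=(u_0,\ e_1,\ e_2/\eps,\ Q_0/\eps).
\]
Put $Q:=\eps P$ and $S:=\eps T\wedge\kappa$. Then $y=(u,Q,S)$ satisfies $y'=F_T(y)$ and $y(0)=\bar y(0)$. The following estimates hold as long as $y$ stays in a fixed compact neighborhood of $\bar y([0,t_0])$.

By \eqref{eq:energy}, $\rho:=\eps k=1+O(\eps)$. With $N:=\kappa/k$ we have $S=\rho\,T\wedge N$ and
\begin{equation}\label{eq:fast}
\rho'=\ip QN,\qquad T'=\frac\rho\eps N,\qquad N'=-\frac\rho\eps T+\frac1\rho Q^\perp.
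\end{equation}
Hence, for any smooth function $f(y)$,
\begin{equation}\label{eq:first}
\Big(f+\frac\eps\rho F_Nf\Big)'=\eps\big(F_{Q^\perp}f-\ip QNF_Nf+F_TF_Nf\big)+O(\eps^2),
\end{equation}
where $F_TF_Nf$ is computed with $T$ and $N$ held fixed.

If $\beta$ is a bilinear form on $\R^n$ depending smoothly on $y$, then \eqref{eq:fast} also gives
\begin{align*}
\beta(T,N)+\beta(N,T)&=\eps\,\beta(T,T)'+O(\eps),\\
\beta(N,N)-\beta(T,T)&=\eps\,\beta(T,N)'+O(\eps).
\end{align*}
Apply the first identity to $\beta(X,Y)=F_XF_Yf$, and the second to $\beta(X,Y)=\ip QXF_Yf$. Up to terms $\eps(\text{bounded})'+O(\eps)$, we may then replace $F_TF_Nf$ by $\frac12[F_T,F_N]f$, and $\ip QNF_Nf$ by $\frac12F_{Q^\parallel}f$. So \eqref{eq:first} integrates to
\[
f(y(t/\eps))=f(y(0))+\int_0^t(\bar Ff)(y(t'/\eps))\,dt'+O(\eps).
\]
Let $f$ run over the components of an embedding into Euclidean space. Gr\"onwall's inequality gives $y(t/\eps)=\bar y(t)+O(\eps)$. For small $\eps$, the curve $y$ therefore stays in the chosen neighborhood, and the estimates hold on all of $[0,t_0]$.
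\end{proof}

In three dimensions we identify $X\wedge Y$ with $X\times Y$, which acts by the cross product. A plane $S$ then corresponds to its unit normal $\nu$.

\begin{proof}[Proof of Theorem \ref{thm:counter}]
(i) Let the geodesic have length $L_0$ and initial direction $u_0e_1$. Solve \eqref{eq:system} on $[0,L_0]$ with initial data $(u_0,e_1,e_2,j^2e_1)$. Then $\lambda_j=1-2j^2$, and \eqref{eq:scale} gives $\Lambda_j\leq Cj$ and $|P_j-j^2e_1|\leq Cj$. By \eqref{eq:energy},
\[
0\leq k_j^2\leq Cj-2j^2(1-\ip{e_1}{T_j}),
\]
so $T_j\to e_1$ uniformly. The curves converge uniformly to the geodesic, while $k_j(0)=1$.

\smallskip
(ii) Here $W=GS$ and $D=0$. We solve \eqref{eq:drift} along the given helix, within the parallel bundle spanned by $T,N,B$. If $n=2$, we add a formal parallel vector $B$.

Given constants $(v_1,v_2)\neq(0,0)$, traverse the helix with speed $|v|:=(v_1^2+v_2^2)^{1/2}$. Define orthonormal fields $\nu,e$ by
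\[
|v|T=v_1\nu+v_2e,\qquad|v|B=-v_2\nu+v_1e.
\]
They turn with the Frenet frame, at angular velocity $|v|(\tau T+kB)=\omega_1\nu+\omega_2e$, where
\[
\omega_1=\tau v_1-kv_2,\qquad\omega_2=kv_1+\tau v_2.
\]
Take $S=\nu$ and $Q=v_1\nu-2v_2e$, so that $\dot x=v$. With $f:=\nu\times e$ we have
\begin{align*}
\nabla_t\nu&=-\omega_2f,& v\times Q&=-3v_1v_2f,\\
\nabla_tQ&=-(v_1\omega_2+2v_2\omega_1)f,& -Wv&=-Gv_2f.
\end{align*}
So \eqref{eq:drift} holds if $\omega_2=3v_1v_2$ and $2\omega_1=G-3v_1^2$, that is, if
\[
kv_2=\tfrac32v_1^2+\tau v_1-\tfrac12G,\qquad(3v_1-\tau)\big(\tfrac32v_1^2+\tau v_1-\tfrac12G\big)=k^2v_1.
\]
If $G\neq0$, any real root of the cubic gives a nonzero solution. For $n=2$ we choose the root $v_1=0$, so that $Q$ and $S$ are tangent to $M$. If $G=0$ and $n\geq3$, we choose a root of $(3v_1-\tau)(\frac32v_1+\tau)=k^2$. Such a root exists and is nonzero, because the left side equals $-\tau^2$ at $v_1=0$. Proposition \ref{prop:drift} now applies.

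\smallskip
(iii) By Proposition \ref{prop:drift}, it suffices to find a solution of \eqref{eq:drift} for which $x$ is not a reparametrized elastica.

Suppose first that $\nabla R\not\equiv0$. Each $\nabla_ZR$ is an algebraic curvature tensor, and so is determined by its sectional curvatures. Hence there is a plane $S$ with $D\neq0$. Solve \eqref{eq:drift} near $t=0$ with this initial plane and $Q(0)=0$. Then
\[
\dot x(0)=0,\qquad\nabla_t\dot x(0)=\tfrac12\big(\Id+\tfrac32S^2\big)D\neq0.
\]
The unit tangent of $x$ reverses at $t=0$, so the constant-speed reparametrization is not of class $C^1$.

Now suppose that $M$ is locally symmetric. Equation \eqref{eq:EL} restricts to totally geodesic submanifolds, so we may replace $M$ by such a submanifold. If $M$ has rank one, it locally contains a totally geodesic complex projective or complex hyperbolic plane, by the classification of rank-one spaces \cite{Helgason}. If $M$ has higher rank, it is not flat and so has a nonzero restricted root. The vector dual to this root, a vector in its root space, and a vector of the maximal flat in its kernel span a Lie triple system. This gives locally a totally geodesic $M_G^2\times\R$ with $G\neq0$. It remains to treat these spaces.

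In a parallel frame, $\mathcal R$ is constant and $D=0$. Solve \eqref{eq:drift} on $[-1,1]$ with a fixed initial plane and $Q(0)=\delta Q_0$, and let $\delta\to0$. Then $(Q/\delta,S)$ converges smoothly to a solution, again denoted by $(Q,S)$, of
\begin{equation}\label{eq:linear}
\dot Q=-Wv,\qquad\dot S=[W,S].
\end{equation}
Assume that all the curves $x_\delta$ are reparametrized elasticae, and that the limit curve $\xi:=\int v\,dt$ in $\R^n$ is regular and not straight. Rescaling \eqref{eq:EL} multiplies the curvature term and the multiplier by $\delta^2$. The rescaled multipliers converge, as we see by evaluating the equation where $\xi$ has nonzero curvature. So $\xi$ is a Euclidean elastica. We choose initial data for which this is false.

In a complex plane with complex structure $J$ and holomorphic curvature $4G\neq0$, take a totally real plane $S=e_1\wedge e_2$. Then $W=G(e_1\wedge e_2+Je_1\wedge Je_2)$ commutes with $S$. So $S$ is constant, and
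\[
\dot v=G\big(\tfrac12e_1\wedge e_2-Je_1\wedge Je_2\big)v.
\]
For $v(0)=e_1+Je_1$, the two different frequencies make $v$ span $\R^4$. A Euclidean elastica, however, lies in a three-dimensional affine subspace.

In $M_G^2\times\R$, let $e_3$ be the direction of the flat factor and choose $0<\ip\nu{e_3}<1$. Then $W$ corresponds to $\omega:=G\ip\nu{e_3}e_3$. Since $\dot\nu=\omega\times\nu$, the vector $\omega$ is constant. Differentiating $v=-\frac12Q+\frac32\ip Q\nu\nu$ and using \eqref{eq:linear}, we find
\[
\dot v=\mu\times v,\qquad\mu:=2\omega-\tfrac32\ip\omega\nu\nu,\qquad\dot\mu=\omega\times\mu.
\]
Note that $\omega\times\mu\neq0$ and $\ip\omega\mu>0$. Take $v(0)=\mu(0)/|\mu(0)|$. Then $|v|\equiv1$, and at $t=0$,
\[
\dot v=0,\qquad\dddot v=\ddot\mu\times v+\mu\times(\dot\mu\times v)=\frac{\ip\omega\mu+|\mu|^2}{|\mu|}\,\omega\times\mu\neq0.
\]
Thus $\xi$ has $\kappa(0)=0$ and $\kappa''(0)\neq0$. This contradicts \eqref{eq:EL}.
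\end{proof}

\section{A priori estimates}\label{sec:estimates}

Theorem \ref{thm:estimate} follows from a bound on the distance in terms of the scale $\alpha$ in \eqref{eq:explicit}. We use the cylindrical coordinates of Langer and Singer \cite{LS84JLMS}, and compare the elastica with a helix through its points of least curvature.

\begin{proposition}\label{prop:distance}
Let $\gamma:\R\to\R^n$ be a non-straight arclength parametrized elastica. Then there is a helix $h$ with $|\gamma-h|\leq2/\alpha$ on $\R$. If $\gamma$ is planar, then $h$ can be taken affine. In addition, every subarc of length $L$ satisfies $d_S\leq6\sqrt{L/\alpha}$.
\end{proposition}

\begin{proof}
We may assume that $n=3$, that $\alpha=1$, and that \eqref{eq:explicit} holds. Put $a:=1-w$, $b:=w-m$ and $q:=\sqrt{1-m}$. The vector $P$ is constant, and evaluation at $s=0$ gives
\begin{equation}\label{eq:p}
p^2:=|P|^2=(m+a)^2+4ab.
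\end{equation}
If $p=0$, then $\gamma$ is a circle of radius $\frac12$. Its center serves as $h$, and $d_S\leq\min\{\frac12,L\}$. So let $p>0$.

\emph{Step 1: coordinates.} Since $(T\times\kappa)'=T\times P$, a rigid motion achieves
\begin{equation}\label{eq:killing}
P=pe_3,\qquad T\times\kappa=\gamma\times P+k_0e_3,\qquad k_0=c/p.
\end{equation}
Write $\gamma=(\zeta,z)\in\C\times\R$ and $r:=|\zeta|$, and rotate so that $\zeta(0)\geq0$. Taking norms in \eqref{eq:killing} gives $k^2=p^2r^2+k_0^2$. As $k^2=4\dn^2-4a$, we obtain
\begin{equation}\label{eq:r}
\tfrac14p^2r^2=\dn^2-\sigma^2,\qquad r^2=r_+^2\cn^2+r_-^2\sn^2,
\end{equation}
where $\sigma:=(a+k_0^2/4)^{1/2}\leq q$. Using $c^2=16wab$ and \eqref{eq:p}, we compute
\[
r_+=\frac{2\sqrt w\,(m+a)}{p^2},\qquad r_-=\frac{2\sqrt b\,|m-a|}{p^2},\qquad r_+^2-r_-^2=\frac{4m}{p^2}.
\]
The difference $\delta:=r_+-r_-$ satisfies
\begin{equation}\label{eq:delta}
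2(1-q)/p\leq\delta\leq2.
\end{equation}
Indeed, $\frac12p\delta=\sqrt{1-\sigma^2}-\sqrt{q^2-\sigma^2}\geq1-q$. The upper bound follows from $\delta=4m/(p^2(r_++r_-))$ and
\[
\tfrac12p^2(r_++r_-)\geq w(m+a)+b(m-a)=m(1+b)\geq m.
\]

\emph{Step 2: the axial component.} By \eqref{eq:energy}, $pz'=\frac12(k^2-\lambda)$. Let $E_0$ be the mean of $\dn^2$, with $E_0=0$ if $m=1$. Then, for a constant $v_0$,
\[
z(s)=z(0)+v_0s+\frac2pZ(s),\qquad Z(s):=\int_0^s(\dn^2-E_0)\,ds'.
\]
We claim that
\begin{equation}\label{eq:Z}
|Z|\leq(1-q)|\sn|.
\end{equation}
For $m=1$ this is an equality. For $m<1$, the function $Z$ is odd, $2K$-periodic and concave on $[0,K]$, hence nonnegative there. The identity $\dn(s)\dn(K-s)=q$ gives $E_0\geq q$. Since $\dn\geq\cn\geq0$ on $[0,K]$ and $\dn^2=q^2+(1-q^2)\cn^2$, we get
\[
\big((1-q)\sn-Z\big)'\geq(1-q)\cn^2-\dn^2+q=q(1-q)\sn^2\geq0.
\]
This proves \eqref{eq:Z}.

\emph{Step 3: the transverse component.} We claim that, for some $\omega\in\R$,
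\begin{equation}\label{eq:transverse}
|\zeta(s)-r_-e^{i\omega s}|\leq\delta\,|\cn s|.
\end{equation}
If $r_-=0$, this follows from \eqref{eq:r}. If $m=0$, then $k$ is constant and $\gamma$ is a helix about the $e_3$-axis, so \eqref{eq:transverse} again holds. Assume from now on that $r_->0$ and $m>0$. Then also $m<1$.

The cross product of \eqref{eq:killing} with $T$ gives $\zeta''=-pz'\zeta+ik_0\zeta'$. So $\psi:=e^{-ik_0s/2}\zeta$ solves
\[
\psi''=-\big(\tfrac12p^2|\psi|^2+c_1\big)\psi
\]
with a real constant $c_1$. Hence $c_2:=\operatorname{Im}(\bar\psi\psi')$ is constant, and $|\psi'|^2$ is a polynomial in $y:=r^2$. By \eqref{eq:r},
\[
y|\psi'|^2-c_2^2=\tfrac14(y')^2=(r_+^2-y)(y-r_-^2)\big(\tfrac14p^2y+\sigma^2\big).
\]
The outer expressions are polynomials in $y$ that agree on an interval. Evaluating them at $y=0$ gives $c_2=\pm\sigma r_+r_-$.

Let $\beta$ be the mean of $\sigma r_+r_-/r^2$. Since $(\arg\psi)'=c_2/r^2$, we have
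\[
\zeta=re^{\mp i\varphi}e^{i\omega s},\qquad\omega:=\frac{k_0}2\pm\beta,\qquad\varphi(s):=\int_0^s\Big(\beta-\frac{\sigma r_+r_-}{r^2}\Big)ds'.
\]
The function $\varphi$ is odd and $2K$-periodic, so it suffices to work on $[0,K]$. There it is concave and vanishes at both ends. We compare it with the angle $\varphi_*\in[0,\pi/2)$ defined by
\[
re^{i\varphi_*}=(\cn+i\sn)(r_+\cn-ir_-\sn)=r_-+\delta\cn^2+i\delta\sn\cn.
\]
This angle also vanishes at $0$ and $K$, and $\varphi_*'=(1-r_+r_-/r^2)\dn$. By \eqref{eq:r},
\[
(\varphi_*-\varphi)'=\dn-\beta-\frac{p^2r_+r_-}{4(\dn+\sigma)},
\]
which is decreasing on $[0,K]$. So $\varphi_*-\varphi$ is concave too, and $0\leq\varphi\leq\varphi_*$. Therefore $r\cos\varphi\geq r_-+\delta\cn^2$, and
\[
|\zeta-r_-e^{i\omega s}|^2=r^2+r_-^2-2r_-r\cos\varphi\leq(r_+^2-r_-^2-2r_-\delta)\cn^2=\delta^2\cn^2.
\]

\emph{Step 4: conclusion.} Let $h(s):=(r_-e^{i\omega s},\,z(0)+v_0s)$. By \eqref{eq:delta}, \eqref{eq:Z} and \eqref{eq:transverse},
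\[
|\gamma-h|^2\leq\delta^2\cn^2+\delta^2\sn^2=\delta^2\leq4.
\]
If $\gamma$ is planar, then $k_0=0$ and $ab=0$. Either $b=0$ and $r_-=0$, or $a=0$ and $\sigma=\omega=0$. So $h$ is affine, and we may project it orthogonally to the plane of $\gamma$.

It remains to bound $d_S$. By \eqref{eq:r}, \eqref{eq:Z} and $(1-q)^2\leq m$,
\[
d_S^2\leq\sup\big(r^2+4Z^2/p^2\big)\leq\frac4{p^2}\sup\big(\dn^2+m\sn^2\big)=\frac4{p^2}.
\]
If $p\leq\frac12$, then $b\geq1-p\geq\frac12$ by \eqref{eq:p}, and so $\lambda\geq4b-2p\geq1$ by \eqref{eq:energy}. In this case we integrate
\[
\lambda T=-\kappa'+P-3\ip PTT
\]
and use $k\leq2$ and $|P-3\ip PTT|\leq2p$. This shows that the arc has diameter at most $4+2pL$. Combining the two bounds, we get $d_S\leq4+2\sqrt L$ for every $p$. Since also $d_S\leq L$, it follows that $d_S\leq6\sqrt L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:estimate}]
Proposition \ref{prop:distance} gives $\alpha\leq2/d$. By \eqref{eq:explicit} and \eqref{eq:p},
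\[
k\leq2\alpha,\qquad|\lambda|\leq4\alpha^2,\qquad|P|\leq2\alpha^2.
\]
Repeated differentiation of \eqref{eq:system} gives $|\partial_s^l\kappa|\leq C_l\alpha^{l+1}$. This proves the estimates.

To see that $4$ is optimal, consider the borderline elastica
\[
\gamma(s)=(2\sech s,\ s-2\tanh s),\qquad|s|\leq j^2,
\]
where $j\geq2$ is an integer. It has $\|\kappa\|_\infty=2$, and $|\gamma(s)-\gamma(-s)|=2s-4\tanh s$ for $s\geq2$. For any helix $h$, the distance $|h(s+t)-h(s)|$ does not depend on $s$. So if $|\gamma-h|\leq\eta$, then
\[
2j^2-4-2\eta\leq|h(j^2)-h(-j^2)|\leq j\,|h(j)-h(-j)|\leq j(2j-4\tanh j+2\eta).
\]
Hence $d\geq d_H\geq2(j\tanh j-1)/(j+1)$, which tends to $2$ as $j\to\infty$.

For $n\geq3$, take the curves $\gamma_\eps$ that approximate a fixed non-straight helix in the proof of Theorem \ref{thm:counter}(ii). Both $L$ and $\|\kappa\|_\infty$ are of order $1/\eps$, while $d_S$ tends to a positive number. So $L\|\kappa\|_\infty$ is comparable to $(L/d_S)^2$, which tends to infinity.
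\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:chord}]
An affine map within distance $\eta$ of the curve is within distance $\eta$ of the chord. So the left side is at most $2d_S$. Theorem \ref{thm:estimate} gives $d_S\leq4/\|\kappa\|_\infty$ for $n=2$, and $d_S^2\leq72\L[\gamma]/\|\kappa\|_\infty$ for $n\geq3$. Now use $\|\kappa\|_\infty^2\geq\B[\gamma]/\L[\gamma]$.
\end{proof}

\end{document}
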